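# Ultra-log-concavity for the antiferromagnetic Potts model, and a Lorentzian form of the Heron–Rota–Welsh inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Retain the elements of a matroid independently, with arbitrary probabilities. We prove that the expected unsigned coefficients of the reduced characteristic polynomial are ultra-log-concave. In particular, the coefficients of $T_M(1+t,y)$ are ultra-log-concave for every $y\in[0,1]$. The endpoints $y=0$ and $y=1$ are the conjectures of Brylawski and Mason, both now theorems. We also show that the characteristic polynomials of all restrictions of a matroid assemble into Lorentzian polynomials. This gives a coefficientwise inequality that contains both the Heron–Rota–Welsh inequality and the Dowling–Zhao inequality.

## 1. Introduction

### Previous results

A nonnegative sequence $(a_k)$ is *ultra-log-concave of order $n$*, or ULC($n$), if
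$$a_k^2\ge\Big(1+\frac1k\Big)\Big(1+\frac1{n-k}\Big)a_{k-1}a_{k+1}\qquad(0<k<n).$$
A smaller order gives a stronger statement.

Following Huh, and Huh and Katz, in the representable case, Adiprasito, Huh and Katz [AHK] proved that the unsigned coefficients of the reduced characteristic polynomial of a matroid are log-concave. Brändén and Leake [BL] reproved this using Lorentzian polynomials on cones. The strongest related results we know are the following.

* Ardila, Denham and Huh [ADH] proved log-concavity of the corresponding $h$-vector. Berget, Eur, Spink and Tseng [BEST] proved log-concavity for a four-variable transform of the Tutte polynomial. Plain log-concavity for $T_M(1+t,y)$ with $0\le y\le1$ can be deduced from their theorem.
* Dong, Liu and Mao [DLM] proved Brylawski's conjecture in October 2026: the unsigned coefficients of the characteristic polynomial of a loopless $n$-element matroid are ULC($n$). They derive it from a weighted inequality for flats, which they prove using the Hodge–Riemann relations.
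* For independent sets, Mason's ULC($n$) conjecture was proved in [ALOV, BH], by showing that $\sum_I x^Iq^{n-|I|}$ is Lorentzian. Chan and Pak [CP] refined the constant. The coefficientwise conjectures of Dowling and Zhao for independent sets were proved in [ACDEHW]; see also [CCLW] and S. Wang's appendix to [LZ].

### New results

Let $M$ be a loopless matroid of rank $d+1$ on $E\sqcup\{0\}$, with rank function $r$ and closure operator $\operatorname{cl}$. Call $S\subseteq E$ *central* if $0\notin\operatorname{cl}S$. For $p\in[0,1]^E$ and $k\in\mathbb Z$, put
$$a_k(p)=\sum_{S\text{ central},\ r(S)=k}(-1)^{|S|-k}\prod_{e\in S}p_e .$$
For a set $R$, write $a_k(R)$ for the value at the indicator vector of $R\cap E$. By a standard formula (see [BL, §4]), $a_0(R),a_1(R),\dots$ are the unsigned coefficients of the reduced characteristic polynomial of $M|(R\cup0)$, starting from the leading one. If $R\subseteq E$ contains each $e$ independently with probability $p_e$, then $a_k(p)=\mathbb E\,a_k(R)$.

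Let $N$ be the number of lines (rank-two flats) through $0$, so that $d\le N\le|E|$. Let $\nu_k$ be the largest number of flats covering a rank-$k$ flat that contains $0$. Such a flat contains at least $k-1$ lines through $0$, and each remaining line through $0$ lies in exactly one of its covers. Hence
$$2\le\nu_k\le N-k+1\qquad(1\le k\le d-1).$$

**Theorem 1.** For all $p\in[0,1]^E$ and $1\le k\le d-1$,
$$a_k(p)^2\ \ge\ \Big(1+\frac1k\Big)\Big(1+\frac1{\nu_k-1}\Big)\,a_{k-1}(p)\,a_{k+1}(p).$$
In particular, $(a_k(p))_k$ is ULC($N$).

The log-concavity theorem of [AHK, BL] is the case $p\equiv1$ with both factors removed. Averaging does not preserve log-concavity, so the general case is not a formal consequence of the case $p\equiv1$. Equality in the ULC($N$) inequality is described in Proposition 10.

Even at $p\equiv1$, the constant is sharper than Brylawski's. Multiplying by $t-1$ shows that the characteristic polynomial is ULC($N+1$). This order is smaller than the number of elements whenever $0$ lies on a line with three or more elements. For a connected graph on $v$ vertices we have $\nu_k\le\binom{v-k}2$, regardless of the number of edges.

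**Corollary 2.** Let $K$ be a loopless matroid of rank $d$ with $n$ parallel classes.

1. If $-1\le v_e\le0$ for all $e$, then the unsigned coefficients of $q^0,q^{-1},\dots,q^{-d}$ in the Potts partition function $\sum_Sq^{-r(S)}\prod_{e\in S}v_e$ are ULC($n$).
2. If $0\le y\le1$, then the coefficients of $t^d,t^{d-1},\dots,t^0$ in $T_K(1+t,y)$ are ULC($n$).

*Proof.* Adjoin a coloop $0$ to $K$. Then every subset of $E$ is central and $N=n$. For (1), take $p=-v$. For (2) with $y<1$, the coefficient of $t^{d-k}$ is $(1-y)^{-k}a_k(p)$ with $p\equiv1-y$. The case $y=1$ follows by continuity. ∎

In (2), $y=0$ is the theorem of [DLM] and $y=1$ is that of [ALOV, BH]. Keeping $\nu_k$ at $y=1$ gives the refinement of [CP]. Statement (2) fails for every $y>1$, since $T_{U_{2,3}}(1+t,y)=t^2+3t+2+y$.

The second theorem is multivariate.

**Theorem 3.** For every integer $\ell\ge0$, the polynomial
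$$\Phi_\ell(q,x)=\sum_{b\in\mathbb N^{E\cup0}}a_{|b|-\ell}(\operatorname{supp}b)\,\frac{x^b}{b!}\,q^{N+\ell-|b|}$$
is Lorentzian.

Here $\Phi_0=\sum_Ix^Iq^{N-|I|}$, summed over the independent sets of $M/0$. So Theorem 3 extends the Lorentzian polynomial of [ALOV, BH] to a family that records the characteristic polynomials of all restrictions.

Put $W_k(z)=\sum_{R\subseteq E}a_k(R)z^R$. Write $P\succeq P'$ if $P-P'$ has nonnegative coefficients.

**Theorem 4.** For $1\le i\le j\le d-1$,
$$W_iW_j\ \succeq\ \frac{N-i+1}{N-j}\,W_{i-1}W_{j+1}.$$

Take $i=j=k$. The coefficient of $\prod_ez_e^2$ gives the Heron–Rota–Welsh inequality. At the other extreme, suppose $0$ is a coloop. The lowest-degree part of $W_k$ is then the generating polynomial $I_k(z)$ of the independent $k$-sets. A monomial of degree $2k$ involves at most $2k$ elements, and restricting to those elements makes $N\le2k$. So the part of degree $2k$ gives the Dowling–Zhao inequality $I_k^2\succeq(1+\frac1k)I_{k-1}I_{k+1}$.

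**Corollary 5.** For $1\le k\le d$, the function $x\mapsto a_k\big((1-e^{-x_e})_{e\in E}\big)$ is log-concave on $(0,\infty)^E$.

For example, the Ursell function $\big|\sum_S\prod_{e\in S}(e^{-x_e}-1)\big|$, summed over the connected spanning subgraphs of a connected graph, is log-concave in the repulsive potentials $x_e$.

### Method

We solve a Poisson equation on two consecutive ranks of flats and add up local inequalities. This is modelled on the $L^2$ method of Hörmander and Reilly (see [KM]) and on Garland's local-to-global method.

Proposition 8(a) below is known. It is a case of the Hodge–Riemann relations and is essentially the weighted inequality of [DLM]. We give a short proof of it that avoids Chow rings. The main new step is Proposition 9, which passes to random restrictions. Our test function in the proof of Theorem 1 corresponds to the Möbius weights used in [DLM].

## 2. Preliminaries

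### Möbius weights

For a subset $A$ of a loopless matroid, let
$$\mu(A)=\sum_{S\subseteq A,\ r(S)=r(A)}(-1)^{|S|-r(S)}.$$
This is the absolute value of the Möbius invariant of the restriction to $A$, and it is positive. Write $X\prec A$ if $X$ is a hyperplane of that restriction. Weisner's theorem [St, §§3.9–3.10] says that
$$\mu(A)=\sum_{X\prec A,\ e\notin X}\mu(X)\qquad\text{for every }e\in A.\tag{W}$$

### Flats of a random restriction

Fix $p\in(0,1]^E$, and let $R$ be the corresponding random set. For central $A$, let $\Omega_A$ be the event that $A$ is a flat of $M|R$, that is, $R\cap\operatorname{cl}A=A$. Put
$$\pi(A)=\mathbb P(\Omega_A),\qquad m(A)=\pi(A)\mu(A).$$
Let $L_j$ be the set of central $A$ of rank $j$ with $\pi(A)>0$. When $p\equiv1$, these are the rank-$j$ flats of $M$ avoiding $0$. Grouping the central sets $S\subseteq R$ according to $R\cap\operatorname{cl}S$ gives
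$$a_j(R)=\sum_{A\in L_j}\mu(A)\mathbf 1_{\Omega_A}\ \text{ almost surely},\qquad a_j(p)=\sum_{A\in L_j}m(A).\tag{1}$$

For central $X$, put $\bar X=\operatorname{cl}(X\cup0)$. A *direction at $X$* is a flat $D$ of $M$ covering $\bar X$. Let $\nu(X)$ be the number of directions at $X$. The sets $D\setminus\bar X$ are pairwise disjoint.

If $F\in L_j$ and $X\prec F$, then $X\in L_{j-1}$ and $\bar F$ is a direction at $X$. We need three facts about this situation.

**(D1)** *The event $\Omega_F$ is the intersection of $\Omega_X$ with an event depending only on $R\cap(\bar F\setminus\bar X)$.*

The second event is $R\cap(\operatorname{cl}F\setminus\operatorname{cl}X)=F\setminus X$. If an element of $\operatorname{cl}F\setminus\operatorname{cl}X$ lay in $\bar X$, the exchange axiom would give $0\in\operatorname{cl}F$.

**(D2)** *Let $F\ne F'$ be central flats of $M|R$ covering $X$. Their join in $M|R$ is central if and only if $\bar F\ne\bar F'$.*

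Indeed, both conditions say that $r(F\cup F'\cup0)=r(X)+3$.

**(D3)** *Every direction $D$ at $X\in L_{j-1}$ equals $\bar F$ for some $F\in L_j$ with $X\prec F$.*

Choose $e\in D\setminus\bar X$, and take $F=X\cup(\operatorname{cl}(X\cup e)\setminus\operatorname{cl}X)$.

**Lemma 6.** For $1\le j\le d$, the bipartite graph $\Gamma_j$ on $L_{j-1}\cup L_j$ with edges $X\prec F$ is connected.

*Proof.* The graph $\Gamma_1$ is a star. Suppose that $\Gamma_j$ is connected and $j<d$. Every member of $L_{j+1}$ has a neighbour in $L_j$. So it suffices to connect, in $\Gamma_{j+1}$, any two $F,F'\in L_j$ that have a common neighbour $X\in L_{j-1}$.

If $\bar F\neq\bar F'$, then $\Omega_F\cap\Omega_{F'}$ has positive probability by (D1). By (D2), $F$ and $F'$ then have a common neighbour in $L_{j+1}$. If $\bar F=\bar F'$, pass through some $F''\succ X$ with a different direction. Such an $F''$ exists by (D3), because $\nu(X)\ge d+1-j\ge2$. ∎

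For a function $u$, write $\nabla u(X,F)=u(F)-u(X)$.

**Lemma 7.** Let $1\le k\le d$, and let $s:L_{k-1}\cup L_k\to\mathbb R$ have the same sum over $L_{k-1}$ as over $L_k$. Then there is a function $u$ on $L_{k-1}\cup L_k$ such that, for all $F\in L_k$ and $X\in L_{k-1}$,
$$\sum_{X'\prec F}\pi(F)\mu(X')\nabla u(X',F)=s(F),\qquad\sum_{F'\succ X}\pi(F')\mu(X)\nabla u(X,F')=s(X).$$

*Proof.* Give the edge $X\prec F$ the positive weight $\pi(F)\mu(X)$. The equations say that the weighted Laplacian of $u$ equals $s$ on $L_k$ and $-s$ on $L_{k-1}$. On a connected graph, the image of the Laplacian consists of all functions with sum zero. ∎

## 3. A local inequality

Let $G$ be the ground set of a loopless matroid of rank at least two. Let $F,F'$ range over its hyperplanes, and $X$ over its flats of corank two. For real functions $u$ and $f$ on the flats that appear, define
$$
\begin{aligned}
Q_G(u)&=\sum_X\mu(X)u(X)^2+\sum_F\mu(F)u(F)^2-\sum_{X\prec F}\mu(X)\nabla u(X,F)^2,\\
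T_G(u)&=\sum_X\mu(X)\sum_{\substack{F,F'\succ X\\F\ne F'}}\nabla u(X,F)\,\nabla u(X,F'),\\
\Lambda_G(f)&=\mu(G)f(G)^2-\sum_F\mu(F)\big(f(G)-f(F)\big)^2 .
\end{aligned}
$$
Sums over pairs are always over ordered pairs.

**Proposition 8.**

(a) The quadratic form $Q_G$ has at most one positive eigenvalue.

(b) Suppose that, for every hyperplane $F$,
$$\sum_{X\prec F}\mu(X)\nabla u(X,F)=\mu(F)f(F).\tag{2}$$
Then $\Lambda_G(f)\le T_G(u)$, whatever the value of $f(G)$.

*Proof.* In rank two, $Q_G$ vanishes on the hyperplane $u(\varnothing)=0$, so (a) holds. We show that (a) implies (b) in each rank, and that (b) in rank $k+1$ implies (a) in rank $k+2$.

**Step 1: (a) implies (b).** Fix $e\in G$, and let $\beta$ be the indicator function of the flats avoiding $e$. Then $\nabla\beta(X,F)=-1$ if $e\notin X$ and $F=\operatorname{cl}(X\cup e)$, and $\nabla\beta(X,F)=0$ otherwise. By (W), the bilinear form associated with $Q_G$ satisfies
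$$Q_G(u,\beta)=\sum_F\mu(F)u(F),\qquad Q_G(\beta)=\mu(G)>0.$$
By (a), $Q_G$ is nonpositive on the orthogonal complement of $\beta$. Hence $Q_G(u)\le Q_G(u,\beta)^2/\mu(G)$.

Put $g=f(G)$. Adding a constant to $u$ changes neither (2) nor $T_G(u)$. We may therefore assume that $\sum_F\mu(F)u(F)=-\mu(G)g$, and then $Q_G(u)\le\mu(G)g^2$.

Put $o(X)=\sum_{F\succ X}\nabla u(X,F)$. By (2),
$$\mathcal E:=\sum_{X\prec F}\mu(X)\nabla u(X,F)^2=\sum_F\mu(F)f(F)u(F)-\sum_X\mu(X)o(X)u(X).$$
Also $T_G(u)=\sum_X\mu(X)o(X)^2-\mathcal E$. Expanding the squares below gives
$$
\begin{aligned}
0&\le\sum_X\mu(X)\big(o(X)+u(X)\big)^2+\sum_F\mu(F)\big(f(F)-g-u(F)\big)^2\\
&=T_G(u)+\sum_F\mu(F)\big(f(F)-g\big)^2+Q_G(u)-2\mu(G)g^2\\
&\le T_G(u)-\Lambda_G(f).
\end{aligned}
$$

**Step 2: (b) in rank $k+1$ implies (a) in rank $k+2$, for $k\ge1$.** Let $M$ have rank $k+2$. Call one of its elements $0$, and use §2 with $p\equiv1$. In this step, $F$ and $G$ range over all flats of ranks $k$ and $k+1$, while $X$ ranges over $L_{k-1}$. The form in (a) is
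$$Q(f)=\sum_F\mu(F)f(F)^2+\sum_G\Lambda_G(f).$$
It suffices to prove that $Q(f)\le0$ whenever $\sum_F\mu(F)f(F)=0$.

Put $s(F)=\mu(F)f(F)$ on $L_k$, and $s(X)=-\mu(X)f(\bar X)$ on $L_{k-1}$. By (W),
$$\sum_Xs(X)=-\sum_{F\ni0}\mu(F)f(F)=\sum_{F\in L_k}s(F).$$
Lemma 7 gives a function $u$ that satisfies (2) for all $F\in L_k$, and
$$f(\bar X)+\sum_{X\prec F\in L_k}\nabla u(X,F)=0\qquad\text{for all }X.\tag{3}$$
For a flat $G\supseteq X\cup0$, put
$$\sigma(X,G)=f(\bar X)+\sum_{X\prec F\in L_k,\ \bar F=G}\nabla u(X,F).$$
Squaring (3) gives
$$0=f(\bar X)^2+\sum_{G\supseteq X\cup0}\big(\sigma(X,G)^2-f(\bar X)^2\big)+\sum_{\substack{X\prec F,F'\in L_k\\ \bar F\ne\bar F'}}\nabla u(X,F)\nabla u(X,F').$$
Multiply by $\mu(X)$ and sum over $X$. Using (W) on the first term and (D2) on the last, we obtain
$$0=\sum_{F\ni0}\mu(F)f(F)^2+\sum_{G\ni0}S_G+\sum_{G\not\ni0}T_G(u),\tag{4}$$
where $S_G=\sum_{X\subseteq G}\mu(X)\big(\sigma(X,G)^2-f(\bar X)^2\big)$.

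For $G\not\ni0$, part (b) gives $T_G(u)\ge\Lambda_G(f)$. For $G\ni0$, equations (W) and (2) give
$$\sum_{X\subseteq G}\mu(X)\sigma(X,G)=\sum_{F\prec G}\mu(F)f(F),$$
$$\sum_{X\subseteq G}\mu(X)=\sum_{0\in F\prec G}\mu(F)=\sum_{F\prec G}\mu(F)-\mu(G).$$
Since $\sigma^2\ge2f(G)\sigma-f(G)^2$, it follows that
$$\sum_{X\subseteq G}\mu(X)\sigma(X,G)^2\ge\Lambda_G(f)+\sum_{F\prec G}\mu(F)f(F)^2 .$$
Using (W) once more,
$$S_G\ge\Lambda_G(f)+\sum_{0\notin F\prec G}\mu(F)f(F)^2 .$$
Each $F\not\ni0$ lies in exactly one $G\ni0$. So the right side of (4) is at least $Q(f)$, and $Q(f)\le0$. ∎

## 4. Random restrictions and the proof of Theorem 1

We return to general $M$. Fix $p\in(0,1]^E$ and $1\le k\le d-1$, and put
$$\hat a=\sum_{X\in L_{k-1}}m(X)\frac{\nu(X)}{\nu(X)-1}.$$
By (1),
$$\hat a\ \ge\ \frac{\nu_k}{\nu_k-1}\,a_{k-1}(p)\ \ge\ \frac{N-k+1}{N-k}\,a_{k-1}(p)\ >\ 0.\tag{5}$$

**Proposition 9.** For every $f:L_k\cup L_{k+1}\to\mathbb R$,
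$$\sum_{G\in L_{k+1}}\pi(G)\Lambda_G(f)\ \le\ \frac1{\hat a}\Big(\sum_{F\in L_k}m(F)f(F)\Big)^2 .$$

*Proof.* Let $\lambda=\hat a^{-1}\sum_Fm(F)f(F)$. Apply Lemma 7 with
$$s(F)=m(F)f(F),\qquad s(X)=\lambda\,m(X)\frac{\nu(X)}{\nu(X)-1}.$$
The resulting function $u$ satisfies (2) for all $F\in L_k$. For all $X\in L_{k-1}$, it also satisfies
$$\sum_{F\succ X}\frac{\pi(F)}{\pi(X)}\nabla u(X,F)=\lambda\frac{\nu(X)}{\nu(X)-1}.\tag{6}$$
Proposition 8(b), applied to each restriction $M|G$, gives $\Lambda_G(f)\le T_G(u)$. It remains to show that $\sum_G\pi(G)T_G(u)\le\lambda^2\hat a$.

For a direction $D$ at $X$, define the random variable
$$V_{X,D}=\sum_{F\succ X,\ \bar F=D}\nabla u(X,F)\,\mathbf 1_{\Omega_F}.$$
By (D2), for every outcome $R$ of positive probability,
$$\sum_G\mathbf 1_{\Omega_G}T_G(u)=\sum_X\mu(X)\mathbf 1_{\Omega_X}\sum_{D\ne D'}V_{X,D}V_{X,D'}.$$
By (D1), for fixed $X$ the variables $V_{X,D}$ are independent conditionally on $\Omega_X$. Put $c_{X,D}=\mathbb E[V_{X,D}\mid\Omega_X]$. Taking expectations and applying Cauchy–Schwarz,
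$$\sum_G\pi(G)T_G(u)=\sum_Xm(X)\sum_{D\ne D'}c_{X,D}c_{X,D'}\le\sum_Xm(X)\Big(1-\frac1{\nu(X)}\Big)\Big(\sum_Dc_{X,D}\Big)^2 .$$
The sum $\sum_Dc_{X,D}$ is the left side of (6). So the last expression equals $\lambda^2\hat a$. ∎

**Proof of Theorem 1.** By continuity we may assume that $p\in(0,1]^E$. Let $G\in L_{k+1}$, and sum (W) over the elements of a basis $B$ of $G$. Every hyperplane of $G$ misses an element of $B$, so
$$\sum_{F\prec G}\mu(F)\le\sum_{F\prec G}|B\setminus F|\,\mu(F)=(k+1)\mu(G).\tag{7}$$
Take $f=1$ on $L_k$ and $f=1+\frac1k$ on $L_{k+1}$. By (7),
$$\Lambda_G(f)\ge\frac{(k+1)^2-(k+1)}{k^2}\,\mu(G)=\Big(1+\frac1k\Big)\mu(G).$$
Proposition 9 and (1) now give
$$a_k(p)^2\ge\Big(1+\frac1k\Big)\,\hat a\,a_{k+1}(p).$$
Combining this with (5) proves the theorem. ∎

**Proposition 10.** Let $M$ be simple, $p\in(0,1]^E$, and $1\le k\le d-1$. The ULC($N$) inequality is an equality at $k$ if and only if all of the following hold.

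1. Every central set of rank at most $k+1$ is independent.
2. Any $k+1$ lines through $0$ span a flat of rank $k+2$.
3. The number $\omega_P=\sum_{e\in P\setminus0}p_e$ is the same for all lines $P$ through $0$.

*Proof.* Suppose equality holds. Then (7) is an equality for each central flat $G$ of $M$ of rank $k+1$. So every hyperplane of $G$ is spanned by a subset of $B$. The same is then true of every intersection of hyperplanes, and hence of every point of $G$. Thus $G=B$. Every central set of rank at most $k+1$ lies in such a flat $G$, which proves condition 1.

Equality in (5) forces $\nu(X)=N-k+1$ for all $X\in L_{k-1}$. Then $\bar X$ contains exactly $k-1$ lines through $0$, and each direction at $X$ contains exactly $k$. Every flat of rank $k+1$ containing $0$ is a direction at some such $X$. This proves condition 2.

Under conditions 1 and 2, the central sets of rank $j\le k+1$ are exactly the $j$-subsets of $E$ whose elements lie on distinct lines through $0$. So $a_j(p)$ is the $j$-th elementary symmetric function of the $N$ positive numbers $\omega_P$. Newton's inequality for these numbers is an equality exactly when they are all equal. ∎

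## 5. The Lorentzian polynomials

We use the following facts from [BH, §2]. The zero polynomial counts as Lorentzian.

* **(L1)** A homogeneous polynomial with nonnegative coefficients is Lorentzian if and only if its support is M-convex and each of its quadratic partial derivatives has at most one positive eigenvalue.
* **(L2)** Lorentzian polynomials are closed under products, nonnegative directional derivatives, setting variables to zero, and limits in a fixed degree.
* **(L3)** The polynomial $\sum_hc_hq^h\tilde q^{\,n-h}$ is Lorentzian if and only if the sequence $h!(n-h)!c_h$ is nonnegative and log-concave, with no internal zeros.

For an integer $k\le N-1$ and $R\subseteq E$, define a quadratic form in $(\zeta,\xi)\in\mathbb R\times\mathbb R^{E\cup0}$ by
$$
\begin{aligned}
H_k(R)={}&(N-k)(N-k+1)\,a_{k-1}(R)\,\zeta^2+2(N-k)\,\zeta\sum_e\xi_e\,a_k(R\cup e)\\
&+\sum_{e,e'}\xi_e\xi_{e'}\,a_{k+1}(R\cup\{e,e'\}).
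\end{aligned}
$$
Here $e$ and $e'$ range over $E\cup0$ and may coincide.

**Lemma 11.** For every $p\in[0,1]^E$, the form $\mathbb E\,H_k(R)$ has at most one positive eigenvalue.

*Proof.* We first treat the extreme values of $k$. In each of these cases, all the forms $H_k(R)$ are nonpositive on a common hyperplane.

* If $k<0$, then $H_k(R)$ vanishes on $\sum_e\xi_e=0$.
* If $k\ge d$, then $H_k(R)$ vanishes on $\zeta=0$.
* Let $k=0$. The number $a_1(R)$ counts the central rank-one flats $P$ of $M$ that meet $R$. On the hyperplane $\sum_e\xi_e=0$, we therefore have
$$H_0(R)=-\sum_{P:\,P\cap R=\varnothing}\Big(\sum_{e\notin P}\xi_e\Big)^2\le0.$$

Now let $1\le k\le d-1$. Having at most one positive eigenvalue is a closed condition, so we may assume that $p\in(0,1)^E$. Fix $\xi$ and put $\tau=\sum_{e\in E\cup0}\xi_e$. For $B\subseteq E$, define
$$\eta(B)=\sum_{e\in B}\xi_e\Big(\frac{\mathbf 1_{e\in R}}{p_e}-1\Big),\qquad\theta(B)=\sum_{e\in B}\xi_e^2\,\frac{1-p_e}{p_e^2}.$$
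By independence,
$$\mathbb E\,\eta(B)=0,\qquad\mathbb E\,\eta(B)^2=\mathbb E\,\theta(R\cap B).\tag{8}$$

Let $\phi=\tau+\eta(E)=\xi_0+\sum_{e\in R}\xi_e/p_e$. For any set function $h$ and any $e\in E$, we have $\mathbb E\,h(R\cup e)=\mathbb E[h(R)\mathbf 1_{e\in R}]/p_e$. Hence
$$\alpha_1:=\sum_e\xi_e\,\mathbb E\,a_k(R\cup e)=\mathbb E\big[a_k(R)\,\phi\big],$$
$$\alpha_2:=\sum_{e,e'}\xi_e\xi_{e'}\,\mathbb E\,a_{k+1}(R\cup\{e,e'\})=\mathbb E\big[a_{k+1}(R)\,(\phi^2-\theta(R))\big].$$
The term $\theta(R)$ is the correction for $e=e'$.

For central $A$, the variable $\tau+\eta(\operatorname{cl}A)$ is constant on $\Omega_A$. Call this constant $f(A)$. Using (1), and (8) with $B=E\setminus\operatorname{cl}A$, we get
$$\alpha_1=\sum_{F\in L_k}m(F)f(F),\qquad\alpha_2=\sum_{G\in L_{k+1}}m(G)\big(f(G)^2-\theta(G)\big).$$
By (W), $\mu(G)\theta(G)=\sum_{F\prec G}\mu(F)\theta(G\setminus F)$. Therefore
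$$\sum_G\pi(G)\Lambda_G(f)-\alpha_2=\sum_{F\prec G}\pi(G)\mu(F)\Big(\theta(G\setminus F)-\big(f(G)-f(F)\big)^2\Big).\tag{9}$$

Group the terms on the right by $F$ and by the flat $\operatorname{cl}G$, and put $B=\operatorname{cl}G\setminus\operatorname{cl}F$. Within one group, $G=F\cup S$, where $S$ runs over all nonempty subsets of $B$. Moreover $\pi(G)=\pi(F)\,\mathbb P(R\cap B=S)$, and $f(G)-f(F)$ is the value of $\eta(B)$ when $R\cap B=S$. By (8), the group sums to
$$m(F)\,\mathbb E\big[(\theta(R\cap B)-\eta(B)^2)\mathbf 1_{R\cap B\ne\varnothing}\big]=m(F)\,\mathbb E\big[\eta(B)^2\mathbf 1_{R\cap B=\varnothing}\big]\ge0 .$$
So (9) is nonnegative. Proposition 9 and (5) give
$$\alpha_2\le\frac{N-k}{N-k+1}\cdot\frac{\alpha_1^2}{a_{k-1}(p)}.$$
Consequently
$$\mathbb E\,H_k(R)\le\frac{N-k}{(N-k+1)\,a_{k-1}(p)}\Big((N-k+1)\,a_{k-1}(p)\,\zeta+\alpha_1\Big)^2 .$$
Since $\alpha_1$ is linear in $\xi$, the form is nonpositive on a hyperplane. ∎

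**Proof of Theorem 3.** By positivity of $\mu$, we have $a_k(R)\ge0$. The inequality is strict exactly when $R$ contains a $k$-set that is independent in $M/0$. So the exponent vectors of $\Phi_\ell$ are
$$(N-|I|,\ \mathbf 1_I+c),\qquad I\text{ independent in }M/0,\quad c\in\mathbb N^{E\cup0},\quad|c|=\ell .$$
This set is the Minkowski sum of the M-convex sets $\{(N-|I|,\mathbf 1_I)\}$ and $\{(0,c):|c|=\ell\}$. Minkowski sums of M-convex sets are M-convex [Mu, Chapter 4].

Now consider a quadratic derivative $\partial_x^b\partial_q^j\Phi_\ell$, where $|b|+j=N+\ell-2$. Put $k=|b|-\ell+1=N-1-j$ and $R=E\cap\operatorname{supp}b$. The Hessian form of this derivative is $j!\,H_k(R)$. It has at most one positive eigenvalue, by Lemma 11 with $p=\mathbf 1_R$. The theorem follows from (L1). ∎

**Proof of Corollary 5.** Let $p_e=1-e^{-x_e}$. For every set function $h$,
$$\partial_{x_e}\mathbb E\,h(R)=\mathbb E\big[h(R\cup e)-h(R)\big].$$
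Put $\kappa=\exp(\sum_ex_e)$ and $Z=\kappa\,a_k(p)>0$. Then
$$\partial_eZ=\kappa\,\mathbb E\,a_k(R\cup e),\qquad\partial_e\partial_{e'}Z=\kappa\,\mathbb E\,a_k(R\cup\{e,e'\}).$$
Thus the restriction of $\kappa\,\mathbb E\,H_{k-1}(R)$ to $\zeta=0$ has matrix
$$\begin{pmatrix}Z&(\partial_{e'}Z)\\(\partial_eZ)&(\partial_e\partial_{e'}Z)\end{pmatrix},$$
with the first row and column indexed by $0$. By Lemma 11, the Schur complement of the entry $Z$ is negative semidefinite. That Schur complement is $Z$ times the Hessian of $\log Z$. So $\log Z$ is concave, and hence so is $\log a_k(p)=\log Z-\sum_ex_e$. ∎

## 6. Proof of Theorem 4

Put $s=i+j$. Every monomial that can occur has the form $z^A(z^C)^2$, with $A,C\subseteq E$ disjoint. Its coefficient in $W_hW_{s-h}$ is
$$c_h=\sum_{S\subseteq A}a_h(C\cup S)\,a_{s-h}\big(C\cup(A\setminus S)\big).$$
Note that $c_h=c_{s-h}$.

Let $\ell$ be large, and put $J=2\ell+s-2|C|-|A|$. Take a second set of variables $(\tilde q,\tilde x)$. Apply the operator
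$$(\partial_{x_0}+\partial_{\tilde x_0})^J\prod_{e\in C}\partial_{x_e}\partial_{\tilde x_e}\prod_{e\in A}(\partial_{x_e}+\partial_{\tilde x_e})$$
to $\Phi_\ell(q,x)\,\Phi_\ell(\tilde q,\tilde x)$, and then set $x=\tilde x=0$. The result is
$$\sum_h\sum_{S\subseteq A}\binom{J}{\ell+h-|C|-|S|}\,a_h(C\cup S)\,a_{s-h}\big(C\cup(A\setminus S)\big)\,q^{N-h}\,\tilde q^{\,N-s+h}.$$
It is Lorentzian by Theorem 3 and (L2), and its degree $2N-s$ does not depend on $\ell$.

Divide by $\binom J\ell$ and let $\ell\to\infty$. Since $J-2\ell$ is fixed, each of the finitely many ratios of binomial coefficients tends to $1$. By (L2),
$$\sum_hc_h\,q^{N-h}\,\tilde q^{\,N-s+h}$$
is Lorentzian.

By (L3), the sequence $(N-h)!\,(N-s+h)!\,c_h$, for $s-N\le h\le N$, is log-concave and has no internal zeros. It is symmetric about $s/2$, so it is nondecreasing for $h\le s/2$. Comparing $h=i$ with $h=i-1$ gives
$$(N-i)!\,(N-j)!\,c_i\ \ge\ (N-i+1)!\,(N-j-1)!\,c_{i-1}.$$
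This is the required inequality for the coefficient of $z^A(z^C)^2$. ∎
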